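\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bfc}{\mathbf c}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}

\title[Sharp shifted Pitt inequalities on $\X$]{Sharp shifted Pitt inequalities on Riemannian symmetric spaces of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

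\begin{document}

\begin{abstract}
We study the shifted Pitt's inequality of Rana and Ruzhansky on a Riemannian symmetric space $\X$ of noncompact type. For power weights with non-negative exponents, we give necessary and sufficient conditions in every rank, for every shift $\zeta\ge0$, and for all $1\le p\le\infty$ and $0<q\le\infty$, endpoints included. Sufficient conditions were known for $p\le q\le p'$, and necessary conditions in rank one or for $q=2$.

We also show that the weight on the Fourier side may grow. We characterize such weights in rank one, and in every rank when $p=2$. For $1<p<2$ and $q>p'$ in higher rank, a compact set of exponents corresponding to growing weights remains undecided. Finally, for $2<p\le q<\infty$, where power weights are not enough, we find the exact range of exponential weights in every rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
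Pitt's inequality bounds a weighted norm of a Fourier transform by a weighted norm of the function. It goes back to Pitt's work on Fourier series \cite{Pit37}. On $\R^N$ and for $1<p\le q<\infty$, the estimate
\[
\||\xi|^{-\sigma}\mathcal Ff\|_{L^q(\R^N)}\le C\||x|^\kappa f\|_{L^p(\R^N)}
\]
holds exactly when $0\le\sigma<N/q$, $\kappa\ge0$ and $\sigma-\kappa=N(1/p+1/q-1)$; see \cite{Ste56,BH03}. The Hausdorff--Young and Hardy--Littlewood--Paley inequalities are special cases.

Versions for other integral transforms are studied in \cite{GLT18}, and the connection with Fourier restriction in \cite{BS92,DGT17}. On symmetric spaces of noncompact type, Kumar, Ruzhansky and Zhang \cite{KRZ23} settled the case $q=2$ through their Stein--Weiss inequality. Paley-type inequalities were proved in \cite{RR24}, and general weights in rank one were considered in \cite{KPRS24}. Rana and Ruzhansky \cite{RR25} then introduced a shifted Pitt's inequality and asked for a complete description of its admissible power weights. That question is the subject of this article. Notation not defined here is explained in Section~\ref{sec_prel}.

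\subsection{Shifted Pitt's inequality on noncompact type symmetric spaces}
Let $\X=G/K$ be a Riemannian symmetric space of noncompact type, with rank $l$, dimension $n$ and pseudo-dimension $\nu$. For $\zeta\ge0$, we ask when
\begin{equation}\label{pitt}
\left(\int_{\fa}\Big(\int_B|\widetilde f(\lambda,b)|^2\,db\Big)^{\frac q2}
(|\lambda|^2+\zeta^2)^{-\frac{\sigma q}2}\,\frac{d\lambda}{|\bfc(\lambda)|^{2}}\right)^{\frac1q}
\le C\left(\int_\X|f(x)|^p|x|^{\kappa p}\,dx\right)^{\frac1p}
\end{equation}
holds for all $f\in C_c^\infty(\X)$, with the usual meaning if $p$ or $q$ is infinite. For $p>1$, the main theorem of \cite{RR25} reads as follows.

\begin{theorem}[Rana--Ruzhansky]\label{thm_RR}
Let $1<p\le q\le p'$ and $\sigma,\kappa\ge0$, and suppose that
\begin{equation}\label{RR1}
\kappa<\frac n{p'},\qquad \sigma-\kappa\ge n\Big(\frac1p+\frac1q-1\Big).
\end{equation}
Then \eqref{pitt} holds for $\zeta>0$. It holds for $\zeta=0$ if moreover $n\le\nu$ and
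\begin{equation}\label{RR2}
\sigma<\frac\nu q,\qquad \sigma-\kappa\le\nu\Big(\frac1p+\frac1q-1\Big).
\end{equation}
In rank one, $p\le2$ and \eqref{RR1} are necessary, and so is \eqref{RR2} when $\zeta=0$ and $p=2$.
\end{theorem}

Our main result is a characterization with no restriction on $\X$, $p$, $q$ or $\zeta$. To treat all shifts together, put
\[
\sigma_0=\sigma\ \text{ if }\zeta=0,\qquad \sigma_0=0\ \text{ if }\zeta>0.
\]

\begin{theorem}\label{thm_main}
Let $\X$ be a Riemannian symmetric space of noncompact type of any rank. Let $1\le p\le\infty$, $0<q\le\infty$, $\zeta\ge0$, $\kappa\in\R$ and $\sigma\ge0$. Then \eqref{pitt} holds if and only if the following four conditions are satisfied.
\begin{enumerate}
\item[(A)] $p\le2$ and $0\le\kappa<n/p'$ (read $\kappa=0$ when $p=1$).
\item[(B)] $\sigma-\kappa\ge n\big(\frac1p+\frac1q-1\big)$. The inequality is strict if $q<p$, and also if $p=1$ and $q<\infty$.
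\item[(C)] $\sigma_0<\nu/q$ (read $\sigma_0\le0$ when $q=\infty$).
\item[(D)] If $p=2$, then $\sigma_0-\kappa\le\nu\big(\frac1q-\frac12\big)$. The inequality is strict if $q<2$, and also if $q=\infty$ and $\sigma_0=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Compared with Theorem~\ref{thm_RR}, this adds the ranges $q>p'$ and $q<p$, proves necessity in every rank, and removes the hypothesis $n\le\nu$. It also shows that the second condition in \eqref{RR2} is not needed when $p<2$.
\item For radial functions in rank one, the range $q>p'$ is treated in \cite{RR25} under hypotheses that include $\kappa\ge3(1-1/p-1/q)$. This too is needed only when $p=2$.
\item The statement in \cite{RR25} also allows $p=1$, $q<\infty$, $\sigma=n/q$. This endpoint must be excluded, as (B) shows.
\item Taking $p=q$ and $\kappa=\zeta=0$ gives the exact range of the unshifted Hardy--Littlewood--Paley inequality, stated below. The range obtained in \cite{RR25} is $n(2/p-1)\le\sigma\le\nu(2/p-1)$, which is empty when $n>\nu$ and $p<2$.
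\end{enumerate}
\end{remark}

\begin{corollary}
Let $1<p=q<2$, $\kappa=\zeta=0$ and $\sigma\ge0$. Then \eqref{pitt} holds if and only if $n(2/p-1)\le\sigma<\nu/p$. Such a $\sigma$ exists if and only if $p>2-\nu/n$.
\end{corollary}

The proof rests on a restriction estimate for functions supported in a ball of radius $r$. It bounds $\widetilde f(\lambda,\cdot)$ in terms of the Plancherel measure of the ball of radius $1/r$ about $\lambda$, uniformly in $r$ and up to the walls of the Weyl chambers. Summing over dyadic scales then takes the place of the Euclidean dilations, with dimension $n$ at small scales and $\nu$ at large scales.

\subsection{Growing weights and exponential weights}
Because \eqref{pitt} takes an $L^2$ average over $B$, it can also hold with $\sigma<0$. Two further invariants of $\X$ then appear:
\[
d=\min_{\lambda\in\fa\setminus\{0\}}\ \sum_{\alpha\in\Sigma^+,\ \jp{\alpha,\lambda}\ne0}m_\alpha,
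\qquad
\nu_1=l+2\max_{\lambda\in\fa\setminus\{0\}}\#\{\alpha\in\Sigma_0^+:\jp{\alpha,\lambda}=0\}.
\]
Thus $d$ is the least dimension of a nonzero $K$-orbit in $\mathfrak p$, and $0<d<n$, $0<\nu_1<\nu$. In rank one, $d=n-1$ and $\nu_1=1$. For $\mathrm{SL}(N,\R)/\mathrm{SO}(N)$, $d=N-1$ and $\nu_1=(N-1)^2$.

\begin{theorem}\label{thm_neg}
Let $\X,p,q,\zeta,\kappa$ be as in Theorem~\ref{thm_main}, and let $\sigma<0$. Conditions \textup{(A)--(D)} are still necessary for \eqref{pitt}, and they force $1<p\le2$ and $q>p'$. Assume that they hold.
\begin{enumerate}
\item If $p=2$, then \eqref{pitt} holds if and only if
\begin{equation}\label{condE}
\sigma\ge d\Big(\frac1q-\frac12\Big)\quad\text{and}\quad\kappa\ge\nu_1\Big(\frac12-\frac1q\Big),\tag{E}
\end{equation}
where for $q=\infty$ we also require $\kappa>\frac{\nu_1}2$ and $(\sigma,\kappa)\ne(-\frac d2,\frac{n-d}2)$.
\item If $p<2$, then \eqref{pitt} holds when $\sigma>d\big(\frac1p+\frac1q-1\big)$, and fails when
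\[
\sigma<\sigma_*:=d\Big(\frac1{2p}+\frac1q-\frac34\Big).
\]
\item If $p<2$ and $\X$ has rank one, then \eqref{pitt} holds if and only if $\sigma\ge\sigma_*$.
\end{enumerate}
\end{theorem}

Together, the two theorems decide \eqref{pitt} for all real $\sigma$ and $\kappa$, except in the gap between the two bounds of part (2) when $l\ge2$. We have not been able to close that gap; see Section~\ref{sec_concl}.

For $p>2$, Rana and Ruzhansky observed that an exponential weight is required, and raised the problem of proving Pitt's inequality for $2<p\le q<\infty$. We give the exact answer for the shifted inequality.

\begin{theorem}\label{thm_exp}
Let $\X$ have any rank, and let $\zeta>0$, $2<p\le q<\infty$ and $\sigma,\kappa,\delta\in\R$. Then \eqref{pitt} holds with $|x|^\kappa$ replaced by $|x|^\kappa e^{2\delta\rho(x^+)}$ if and only if
\[
\kappa<\frac n{p'},\qquad \sigma-\kappa\ge n\Big(\frac1p+\frac1q-1\Big),\qquad\sigma\ge d\Big(\frac1q-\frac12\Big),
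\]
and either $\delta>\frac12-\frac1p$, or $\delta=\frac12-\frac1p$ and $\kappa\ge l\big(\frac12-\frac1p\big)+\nu\big(\frac12-\frac1q\big)$.
\end{theorem}

The article is organized as follows. Section~\ref{sec_prel} collects background, and Section~\ref{sec_restr} contains the restriction estimates. In Section~\ref{sec_pitt} we prove Theorem~\ref{thm_main} and the first two parts of Theorem~\ref{thm_neg}. Section~\ref{sec_rank1} treats growing weights in rank one, and Section~\ref{sec_exp} proves Theorem~\ref{thm_exp}.

\medskip
\textbf{Notation.} We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $\X$, $\zeta$ and the exponents, and $X\asymp Y$ if also $Y\lesssim X$. We put $t_+=\max\{t,0\}$ and $\jp\lambda=1+|\lambda|$. The conjugate exponent of $p$ is $p'$, and throughout
\[
\theta=\frac1{p'}-\frac1q=1-\frac1p-\frac1q .
\]

\section{Preliminaries}\label{sec_prel}
Facts quoted without a reference can be found in \cite{GV88,Hel00,Hel08}.

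\subsection{Riemannian symmetric spaces}
Let $G$ be a connected noncompact semisimple Lie group with finite center, $K$ a maximal compact subgroup, and $\mathfrak g=\mathfrak k\oplus\mathfrak p$ the Cartan decomposition. Let $\fa\subset\mathfrak p$ be maximal abelian, of dimension $l$, and identify it with its dual. We denote by $\Sigma^+$ the positive roots, by $\Sigma_0^+$ the indivisible ones, by $m_\alpha$ the multiplicities, by $\fa^+$ the positive chamber and by $W$ the Weyl group. Then
\[
\rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha,\qquad n=l+\sum_{\alpha\in\Sigma^+}m_\alpha,\qquad\nu=l+2|\Sigma_0^+|.
\]
Define $H(x)\in\fa$ and $x^+\in\overline{\fa^+}$ by $x\in K\exp(H(x))N$ and $x\in K\exp(x^+)K$. The distance from $x$ to the origin is $|x|=|x^+|$, and
\begin{equation}\label{kostant}
|H(x^{-1}k)|\le|x|\quad(k\in K),\qquad \rho(x^+)\asymp|x|.
\end{equation}
In polar coordinates, the volume has density comparable to
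\begin{equation}\label{density}
\prod_{\alpha\in\Sigma^+}\Big(\frac{\alpha(x^+)}{1+\alpha(x^+)}\Big)^{m_\alpha}e^{2\rho(x^+)} .
\end{equation}
We write $\cB(x,r)$ for closed balls in $\X$, and $\cB_r$ for those centered at the origin.

\subsection{Fourier transform on Riemannian symmetric spaces}
Let $M$ be the centralizer of $\fa$ in $K$, and give $B=K/M$ its invariant probability measure. The Fourier transform and the spherical functions are
\[
\widetilde f(\lambda,b)=\int_\X f(x)e^{(i\lambda-\rho)H(x^{-1}b)}\,dx,\qquad
\varphi_\lambda(x)=\int_Ke^{-(i\lambda+\rho)H(x^{-1}k)}\,dk .
\]
We set
\[
F_f(\lambda)=\|\widetilde f(\lambda,\cdot)\|_{L^2(B)},\qquad d\mu=|\bfc(\lambda)|^{-2}d\lambda,\qquad u(\lambda)=(|\lambda|^2+\zeta^2)^{-\sigma/2}.
\]
Norms on $\fa$ are taken with respect to $\mu$, so \eqref{pitt} reads $\|uF_f\|_q\lesssim\||x|^\kappa f\|_p$. Note that $u\asymp|\lambda|^{-\sigma_0}$ for $|\lambda|\le1$ and $u\asymp|\lambda|^{-\sigma}$ for $|\lambda|\ge1$.

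For $f,g\in L^1(\X)$ and $\lambda\in\fa$,
\begin{equation}\label{TT}
\int_B\widetilde f(\lambda,b)\overline{\widetilde g(\lambda,b)}\,db=\iint f(y)\overline{g(x)}\varphi_\lambda(y^{-1}x)\,dy\,dx=\jp{f*\varphi_\lambda,g}.
\end{equation}
Hence $F_f$ is continuous and does not change when $f$ is translated by an element of $G$. Since $|\varphi_\lambda|\le\varphi_0\le1$, \eqref{TT} and the Plancherel theorem give
\begin{equation}\label{basic}
\|F_f\|_\infty\le\|f\|_1,\qquad\|F_f\|_2\asymp\|f\|_2 .
\end{equation}

If $h$ is $K$-biinvariant, then $\widetilde h(\lambda,b)=\widehat h(\lambda)=\int h\,\overline{\varphi_\lambda}$ and $\widetilde{f*h}=\widehat h\,\widetilde f$. By the Paley--Wiener theorem, the Euclidean Fourier transform of a $W$-invariant smooth function supported in $\{|H|\le r\}$ equals $\widehat h$ for some $K$-biinvariant $h\in C_c^\infty(\X)$ supported in $\cB_r$. From \eqref{kostant} and $\cos1>\frac12$ we get
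\begin{equation}\label{philow}
\operatorname{Re}\varphi_\lambda(x)\ge\tfrac12\varphi_0(x)\qquad\text{if }|\lambda||x|\le1 .
\end{equation}
We also use Anker's estimate \cite{Ank87},
\begin{equation}\label{phi0}
\varphi_0(x)\asymp\prod_{\alpha\in\Sigma_0^+}(1+\alpha(x^+))\,e^{-\rho(x^+)}\lesssim e^{-c|x|}\quad\text{for some }c>0,
\end{equation}
and the following consequence of the Gindikin--Karpelevich formula:
\begin{equation}\label{cfun}
|\bfc(\lambda)|^{-2}\asymp\prod_{\alpha\in\Sigma_0^+}P_\alpha(|\jp{\alpha,\lambda}|),\qquad P_\alpha(s)=s^2(1+s)^{m_\alpha+m_{2\alpha}-2}.
\end{equation}

\subsection{Interpolation}
The map $f\mapsto F_f$ is sublinear. By \eqref{basic} and the Marcinkiewicz theorem for Lorentz spaces,
\begin{equation}\label{HY}
\|F_f\|_{p'}\lesssim\|F_f\|_{L^{p',p}(\mu)}\lesssim\|f\|_p\qquad(1<p\le2).
\end{equation}
For sequences indexed by dyadic numbers $r$, let $\ell^q_s$ have norm $\|(r^sc_r)\|_{\ell^q}$. For $s\neq0$ and $0<\vartheta<1$, the real method gives \cite[Theorems 5.2.1 and 5.6.1]{BL76}
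\begin{equation}\label{realint}
(\ell^1_0,\ell^1_s)_{\vartheta,q}=\ell^q_{\vartheta s},\qquad (L^{p'},L^\infty)_{\vartheta,q}=L^q\quad\text{if }\ \frac1q=\frac{1-\vartheta}{p'}.
\end{equation}
We also use the Riesz--Thorin theorem and its version with change of weights \cite{Ste56}. Both hold for functions with values in $L^2(B)$.

\section{Restriction estimates}\label{sec_restr}
Let $V(\lambda,t)=\mu\{\xi\in\fa:|\xi-\lambda|\le t\}$ and $\Lambda_R=\{\lambda\in\fa:R\le|\lambda|<2R\}$. Fix unit vectors $\omega,\omega_1\in\overline{\fa^+}$ at which the extrema defining $d$ and $\nu_1$, respectively, are attained.

\begin{lemma}\label{lem_V}
We have $V(\lambda,2t)\lesssim V(\lambda,t)$, and
\begin{equation}\label{Vlow}
V(\lambda,t)\gtrsim
\begin{cases}
t^n(1+|\lambda|/t)^d&\text{if }t\ge1,\\
t^\nu(1+|\lambda|/t)^{\nu-\nu_1}&\text{if }t\le1,\ |\lambda|\le1,\\
t^{\nu_1}|\lambda|^d&\text{if }t\le1\le|\lambda|.
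\end{cases}
\end{equation}
In particular, $V(\lambda,t)\gtrsim t^\nu\jp\lambda^d$ for $t\le1$. Moreover,
\begin{equation}\label{Vwall}
V(R\omega,t)\asymp t^{n-d}R^d\quad(1\le t\le R),\qquad V(\omega_1,t)\asymp t^{\nu_1}\quad(t\le1).
\end{equation}
Both $V(0,R)$ and $\mu(\Lambda_R)$ are comparable to $R^\nu$ for $R\le1$ and to $R^n$ for $R\ge1$.
\end{lemma}

\begin{proof}
Each $P_\alpha$ is increasing and satisfies $P_\alpha(2s)\lesssim P_\alpha(s)$. If $\epsilon$ is a small constant, then on at least half of the ball $\{|\xi-\lambda|\le t\}$ we have $|\jp{\alpha,\xi}|\ge\epsilon t$ for all $\alpha$. At such points $|\jp{\alpha,\xi}|\asymp|\jp{\alpha,\lambda}|+t$. Hence \eqref{cfun} gives
\begin{equation}\label{Vformula}
V(\lambda,t)\asymp t^l\prod_{\alpha\in\Sigma_0^+}P_\alpha(|\jp{\alpha,\lambda}|+t).
\end{equation}
This yields the doubling property, \eqref{Vwall} and the last assertion.

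To prove \eqref{Vlow}, we may assume $\lambda\in\overline{\fa^+}$. Write $\lambda$ as a non-negative combination of fundamental weights, and let $\varpi$ be one with the largest coefficient. The positive roots with $\jp{\alpha,\varpi}\ne0$ satisfy $\jp{\alpha,\lambda}\gtrsim|\lambda|$. Their total multiplicity is at least $d$, and at least $(\nu-\nu_1)/2$ of them are indivisible. Bounding the remaining factors in \eqref{Vformula} from below by $P_\alpha(t)$ gives \eqref{Vlow}.
\end{proof}

The next lemma is our main tool. For regular $\lambda$, $p=2$ and $r\ge1$, a bound by $|\bfc(\lambda)|r^{l/2}$ is due to Kaizuka \cite{Kai16}, building on Anker \cite{Ank91}. We need a form that remains finite on the walls. It is a Nikolskii inequality for a doubling weight (compare \cite{MT00}), and we prove it with Peetre's maximal function \cite{Pee75}.

\begin{lemma}\label{lem_local}
Let $1\le p\le2$ and $r>0$. If $f\in L^p(\X)$ is supported in $\cB_r$, then
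\begin{equation}\label{local}
F_f(\lambda)\lesssim V(\lambda,1/r)^{-1/p'}\|f\|_p\qquad(\lambda\in\fa).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{basic} and interpolation, it suffices to take $p=2$. Fix $\lambda$ and $b$, and put $\Phi(\xi)=\widetilde f(\xi,b)$. By \eqref{kostant}, $\Phi$ is the Euclidean Fourier transform of a finite measure supported in $\{|H|\le r\}$. By doubling, there is $J\ge1$ such that
\[
V(\lambda,1/r)\lesssim w(\xi)V(\xi,1/r),\qquad\text{where } w(\xi)=(1+r|\xi-\lambda|)^J .
\]
Since $\Phi$ is bounded and continuous, $|\Phi|/w$ attains its maximum $S$ at some point $\xi_0$. Clearly $|\Phi(\lambda)|\le S$.

Let $\psi$ be a Schwartz function on $\fa$ whose Fourier transform is $1$ on the unit ball. Then $\Phi=\Phi*r^l\psi(r\,\cdot)$, and so $|\nabla\Phi|\lesssim rSw$. It follows that $|\Phi|\ge Sw(\xi_0)/2$ on the ball of radius $\epsilon/r$ about $\xi_0$, for a small constant $\epsilon$. Therefore
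\[
\int_\fa|\Phi|^2\,d\mu\gtrsim S^2w(\xi_0)^2V(\xi_0,1/r)\gtrsim|\Phi(\lambda)|^2V(\lambda,1/r).
\]
Integrating over $b\in B$ and using \eqref{basic} completes the proof.
\end{proof}

Pointwise bounds of this kind give $L^q$ bounds. Let $1<p\le2$ and $q\ge p'$, and let $v>0$ on a set $\Omega\subset\fa$. Then
\begin{equation}\label{toLq}
F_f\lesssim v^{-1/p'}\|f\|_p\ \text{ on }\Omega\quad\Longrightarrow\quad\|v^\theta F_f\|_{L^q(\Omega)}\lesssim\|f\|_p .
\end{equation}
For $q=\infty$ there is nothing to prove. For $q<\infty$, write $(v^\theta F_f)^q=(v^{1/p'}F_f)^{q-p'}F_f^{p'}$ and use \eqref{HY}.

For $p=2$, Lemma~\ref{lem_local} is sharp for every $\lambda$ and $r$.

\begin{lemma}\label{lem_test}
For $\lambda\in\fa$ and $r>0$, there is a $K$-biinvariant $h_{\lambda,r}\in C_c^\infty(\X)$, supported in $\cB_r$, such that $\widehat h_{\lambda,r}(\xi)\ge1$ for $|\xi-\lambda|\le1/r$ and, for every $J$,
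\[
|\widehat h_{\lambda,r}(\xi)|\le C_J(1+r\dist(\xi,W\lambda))^{-J},\qquad\|h_{\lambda,r}\|_2^2\lesssim V(\lambda,1/r).
\]
Furthermore,
\begin{equation}\label{phiL2}
\int_{\cB_r}|\varphi_\lambda(x)|^2\,dx\asymp V(\lambda,1/r)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\eta\ge0$ on $\fa$, with $\eta\ge1$ on the unit ball, which is the Euclidean Fourier transform of a smooth function supported in the unit ball. The Paley--Wiener theorem provides $h_{\lambda,r}$ with $\widehat h_{\lambda,r}(\xi)=\sum_{s\in W}\eta(r(s\xi-\lambda))$. Its $L^2$ bound follows from the Plancherel theorem, the decay of $\eta$ and doubling.

The lower bound in \eqref{phiL2} follows from $1\le\widehat h_{\lambda,r}(\lambda)\le\|h_{\lambda,r}\|_2\|\varphi_\lambda\|_{L^2(\cB_r)}$. For the upper bound, apply \eqref{local} to $f=\varphi_\lambda\one_{\cB_r}$, for which $F_f(\lambda)=\|f\|_2^2$.
\end{proof}

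For $p<2$ the support condition can be dropped. This is a quantitative form of the Kunze--Stein phenomenon, and the proof follows Tomas's method \cite{Tom75}.

\begin{lemma}\label{lem_global}
If $1<p<2$, then $F_f(\lambda)\lesssim\jp\lambda^{-d/p'}\|f\|_p$ for all $f\in L^1(\X)\cap L^p(\X)$ and $\lambda\in\fa$.
\end{lemma}

\begin{proof}
Let $\cL$ be the Laplace--Beltrami operator, and put $S_\lambda=(I-e^{t\cL})^d$ with $t=(|\lambda|^2+|\rho|^2)^{-1}$. This operator has norm at most $2^d$ on $L^1(\X)$ and on $L^p(\X)$. Its multiplier satisfies
\[
\big(1-e^{-t(|\xi|^2+|\rho|^2)}\big)^d\lesssim\min\{1,\jp\xi/\jp\lambda\}^{2d}\le(\jp\xi/\jp\lambda)^{d/2},
\]
and by \eqref{TT},
\begin{equation}\label{Slambda}
\jp{(S_\lambda f)*\varphi_\lambda,f}=(1-e^{-1})^dF_f(\lambda)^2 .
\end{equation}
Let $j\ge0$, and let $h$ be $K$-biinvariant and supported in $\cB_{j+1}$, with $|h|\le|\varphi_\lambda|$. By the Cauchy--Schwarz inequality, \eqref{phiL2} and Lemma~\ref{lem_V},
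\[
|\widehat h(\xi)|\lesssim(j+1)^\nu\jp\lambda^{-d/2}\jp\xi^{-d/2}.
\]
So $f\mapsto(S_\lambda f)*h$ has norm $\lesssim(j+1)^\nu\jp\lambda^{-d}$ on $L^2$, and norm $\lesssim\|h\|_\infty$ from $L^1$ to $L^\infty$. Interpolation gives
\begin{equation}\label{piece}
\|(S_\lambda f)*h\|_{p'}\lesssim(j+1)^{2\nu/p'}\jp\lambda^{-2d/p'}\|h\|_\infty^{1-2/p'}\|f\|_p .
\end{equation}
Take $h=\varphi_\lambda\one_{\{j\le|x|<j+1\}}$. Then $\|h\|_\infty\lesssim e^{-cj}$ by \eqref{phi0}. Since $p'>2$, we can sum over $j$ and apply \eqref{Slambda}.
\end{proof}

\section{Shifted Pitt's inequality on noncompact type symmetric spaces}\label{sec_pitt}

\subsection{Necessary conditions}

\begin{proposition}\label{prop_nec}
Let $1\le p\le\infty$, $0<q\le\infty$, $\zeta\ge0$ and $\sigma,\kappa\in\R$. If \eqref{pitt} holds, then \textup{(A)--(D)} hold and $\sigma\ge\sigma_*$. If moreover $p=2<q$, then \eqref{condE} holds, including the additional requirements for $q=\infty$.
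\end{proposition}

\begin{proof}
Fix a nonzero $\chi\in C_c^\infty((\frac12,1))$ with $\chi\ge0$, and let $g_r(x)=\chi(|x|/r)\varphi_0(x)$. By \eqref{density} and \eqref{phi0}, $\int g_r\varphi_0$ is comparable to $r^n$ for $r\le1$ and to $r^\nu$ for $r\ge1$. By \eqref{philow}, $F_{g_r}(\lambda)\ge\frac12\int g_r\varphi_0$ for $|\lambda|\le1/r$. Hence
\begin{equation}\label{grlow}
\|uF_{g_r}\|_{L^q(\Lambda_{1/(2r)})}\gtrsim
\begin{cases}r^{\sigma+n-n/q}&\text{if }r\le1,\\ r^{\sigma_0+\nu-\nu/q}&\text{if }r\ge1.\end{cases}
\end{equation}

\textbf{Step 1: conditions (A) and (C).} For $r\ge1$ we have $\|g_r\|_2\asymp r^{\nu/2}$ and $\|g_r\|_\infty\lesssim e^{-cr/2}$. If $p>2$, then $\||x|^\kappa g_r\|_p$ decays exponentially as $r\to\infty$, contradicting \eqref{grlow}. So $p\le2$. Translating a fixed $f\ne0$ to infinity leaves $F_f$ unchanged, so $\kappa\ge0$. By approximation and Fatou's lemma, \eqref{pitt} now extends to all bounded measurable $f$ with compact support.

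If $f\ge0$ is $K$-biinvariant and supported in $\cB_1$, then $F_f(\lambda)\gtrsim\int f$ for $|\lambda|\le1$, by \eqref{philow}. Thus $u\in L^q(\{|\lambda|\le1\})$, which is (C). Also $\int f\lesssim\||x|^\kappa f\|_p$ for all such $f$. By duality $|x|^{-\kappa}\in L^{p'}(\cB_1)$, which completes (A).

\textbf{Step 2: conditions (B) and (D).} For $r\le1$ we have $\||x|^\kappa g_r\|_p\asymp r^{\kappa+n/p}$, and for $r\ge1$ we have $\||x|^\kappa g_r\|_2\asymp r^{\kappa+\nu/2}$. Letting $r\to0$ and $r\to\infty$ in \eqref{grlow} gives the non-strict forms of (B) and (D).

Suppose that equality holds in one of them and that $q<\infty$. Normalizing $g_r$ along $r=2^{-j}$ or $r=2^j$, we obtain disjointly supported functions $f_j$ and disjoint sets $\Omega_j\subset\fa$ with
\[
\||x|^\kappa f_j\|_p=1,\qquad\|uF_{f_j}\|_{L^q(\Omega_j)}\gtrsim1 .
\]
Let $f=\sum_{j=1}^J\pm f_j$, with independent random signs. In any normed space, $\max_\pm\|y\pm z\|\ge\|z\|$. Hence $\mathbb E\,F_f(\lambda)^q\ge\frac12F_{f_j}(\lambda)^q$ for each $j$ and $\lambda$. Integrating over the sets $\Omega_j$ and using \eqref{pitt}, we get $J\lesssim J^{q/p}$ for all $J$. So $q\ge p$.

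If $p=1$, then $\kappa=0$, and $F_{g_r}\gtrsim\|g_r\|_1$ on $\{|\lambda|\le1/r\}$ for $r\le1$. Letting $r\to0$ gives $u\in L^q(\mu)$, so $\sigma>n/q$ when $q<\infty$. The strictness of (D) for $q=\infty$ is proved in the next step.

\textbf{Step 3: the case $p=2<q$.} Testing \eqref{pitt} with $h_{\lambda,r}$ gives
\[
u(\lambda)\lesssim r^\kappa V(\lambda,1/r)^\theta\qquad(|\lambda|\ge2/r).
\]
Take $r=1$ and $\lambda=R\omega$ with $R\to\infty$, and then $\lambda=\omega_1$ with $r\to\infty$. By \eqref{Vwall}, we obtain $\sigma\ge-d\theta$ and $\kappa\ge\nu_1\theta$.

Now let $q=\infty$, so that $\kappa>0$. Since $F_f$ is continuous, \eqref{pitt} holds pointwise at every $\lambda\ne0$, and also at $\lambda=0$ if $\sigma_0=0$. Duality among $K$-biinvariant functions and \eqref{phiL2} give, at these points,
\[
u(\lambda)^{-2}\gtrsim\int_\X|x|^{-2\kappa}|\varphi_\lambda(x)|^2\,dx\asymp\int_0^\infty\frac{r^{-2\kappa}}{V(\lambda,1/r)}\,\frac{dr}r .
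\]
The choice $\lambda=\omega_1$ yields $\kappa>\nu_1/2$. If $\sigma_0=0$, the choice $\lambda=0$ yields $\kappa>\nu/2$. If $\kappa=(n-d)/2$, the choice $\lambda=R\omega$ and the range $1/R\le r\le1$ yield $R^{2\sigma}\gtrsim R^{-d}\log R$, so $\sigma\ne-d/2$.

\textbf{Step 4: the bound $\sigma\ge\sigma_*$.} We use a Knapp example in the singular direction $\omega$; for regular directions, compare \cite{Mar16,HHH26}. Let $L$ be the centralizer of $\omega$ in $G$, let $K_L=K\cap L$, and let $\mathbb Y\subset\X$ be the $L$-orbit of the origin. Both $K_L\subset K$ and $\mathbb Y\subset\X$ have codimension $d$. The function $\omega\circ H$ is a homomorphism on the parabolic subgroup $LN$, and $G=KLN$. Therefore
\begin{equation}\label{cocycle}
\omega(H(gy))=\omega(H(g))+\omega(H(y))\qquad(g\in G,\ y\in L).
\end{equation}
In particular, $\phi(x,k)=\omega(H(x^{-1}k))-\omega(H(x^{-1}))$ vanishes on $\X\times K_L$.

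We claim that $d\phi=0$ on $\mathbb Y\times K_L$. Let $\mathfrak v$ be the sum of the root spaces $\mathfrak g_\alpha$ with $\jp{\alpha,\omega}\ne0$. It remains to differentiate in $k$ along $Z\in\mathfrak k\cap\mathfrak v$, since this space is complementary to the Lie algebra of $K_L$. Let $x\in L$, $k\in K_L$ and $y=x^{-1}k$. By \eqref{cocycle},
\[
\omega(H(y\exp tZ))=\omega(H(\exp t\Ad(y)Z))+\omega(H(y)).
\]
Now $\Ad(y)Z\in\mathfrak v\subset\mathfrak k+\mathfrak n$, and $\mathfrak k+\mathfrak n$ is the kernel of $dH$ at the identity. This proves the claim. By Taylor's formula,
\[
|\phi(x,k)|\lesssim\dist(x,\mathbb Y)^2+\dist(k,K_L)^2\qquad(x\in\cB_1,\ k\in K).
\]

For a small constant $\epsilon$ and large $R$, put
\[
E=\{x\in\cB_\epsilon:\dist(x,\mathbb Y)\le\epsilon R^{-1/2}\},\qquad f(x)=\one_E(x)e^{-iR\omega(H(x^{-1}))}.
\]
Suppose that $|\lambda-R\omega|\le1$ and $\dist(k,K_L)\le\epsilon R^{-1/2}$. The phase in the integral defining $\widetilde f(\lambda,kM)$ is $R\phi(x,k)+(\lambda-R\omega)(H(x^{-1}k))=O(\epsilon)$. So $|\widetilde f(\lambda,kM)|\gtrsim|E|\asymp R^{-d/2}$. These $k$ form a set of measure $\asymp R^{-d/2}$, and hence $F_f(\lambda)\gtrsim R^{-3d/4}$. Since $V(R\omega,1)\asymp R^d$ and $\kappa\ge0$, \eqref{pitt} gives $R^{-\sigma+d/q-3d/4}\lesssim R^{-d/(2p)}$. This means $\sigma\ge\sigma_*$.
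\end{proof}

\subsection{Sufficient conditions}
For $r\in2^\Z$, write $f_r=f\one_{\{r/2<|x|\le r\}}$. In this subsection, $f$ is bounded with compact support. We begin with a lemma for critical exponents.

\begin{lemma}\label{lem_crit}
Let $1<p\le2$ and $p'<q<\infty$. Let $\cR\subset2^\Z$, $\Omega\subset\fa$ and $s>0$, and let $v>0$ satisfy $V(\lambda,1/r)\gtrsim r^{-s}v(\lambda)$ for $r\in\cR$ and $\lambda\in\Omega$. If $f=\sum_{r\in\cR}f_r$, then
\[
\|v^\theta F_f\|_{L^q(\Omega)}\lesssim\big\|(r^{s\theta}\|f_r\|_p)_{r\in\cR}\big\|_{\ell^q}.
\]
\end{lemma}

\begin{proof}
Give $\Omega$ the measure $v^{-1}d\mu$, and put $G_r=v^{1/p'}F_{f_r}/\|f_r\|_p$, with $G_r=0$ if $f_r=0$. By \eqref{HY} and \eqref{local}, $\|G_r\|_{p'}\lesssim1$ and $\|G_r\|_\infty\lesssim r^{s/p'}$. So the linear map $(c_r)\mapsto\sum c_rG_r$ is bounded from $\ell^1_0$ to $L^{p'}$ and from $\ell^1_{s/p'}$ to $L^\infty$. By \eqref{realint} with $\vartheta=p'\theta$, it is bounded from $\ell^q_{s\theta}$ to $L^q(v^{-1}d\mu)$. Take $c_r=\|f_r\|_p$ and use $F_f\le\sum F_{f_r}$.
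\end{proof}

There are two regimes in which the problem behaves as if it had dilations:
\[
\begin{array}{llll}
\text{small scales:}&\cR=\{1,\tfrac12,\tfrac14,\dots\},&\Omega=\{|\lambda|\ge1\},&(D,D_1)=(n,n-d);\\[2pt]
\text{large scales:}&\cR=\{2,4,8,\dots\},&\Omega=\{0<|\lambda|<1\},&(D,D_1)=(\nu,\nu_1).
\end{array}
\]
In both, Lemma~\ref{lem_V} gives, for $r\in\cR$, $\lambda\in\Omega$ and dyadic $R$ with $\Lambda_R\subset\Omega$,
\begin{equation}\label{regime}
V(\lambda,1/r)\gtrsim r^{-D}(1+r|\lambda|)^{D-D_1},\qquad\mu(\Lambda_R)\asymp R^D .
\end{equation}

\begin{lemma}\label{lem_bal}
In either regime, let $1<p\le2$, $p\le q\le\infty$ and $D_1\theta_+\le\gamma<D/p'$. If $q=\infty$, assume also $\gamma>D_1\theta$. Then, for $f=\sum_{r\in\cR}f_r$,
\[
\||\lambda|^{D\theta-\gamma}F_f\|_{L^q(\Omega)}\lesssim\||x|^\gamma f\|_p .
\]
If $\gamma>0$, the right-hand side can be replaced by $\|(r^\gamma\|f_r\|_p)_{r\in\cR}\|_{\ell^q}$.
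\end{lemma}

\begin{proof}
Since $\ell^p\subset\ell^q$, the second assertion implies the first when $\gamma>0$.

\textbf{Case I: $\gamma=0$.} Then $\theta\le0$. For $\theta=0$ the claim is \eqref{HY}. For $\theta<0$, \eqref{regime} shows that $|\lambda|^{D\theta}\one_\Omega\in L^{1/|\theta|,\infty}(\mu)$. By \eqref{HY} and H\"older's inequality for Lorentz spaces, the estimate holds in $L^{q,p}$, which embeds in $L^q$.

\textbf{Case II: $\gamma=D_1\theta>0$.} Here $p'<q<\infty$. Apply Lemma~\ref{lem_crit} with $s=D_1$ and $v=|\lambda|^{D-D_1}$.

\textbf{Case III: $\gamma>D_1\theta_+$.} We claim that
\begin{equation}\label{matrix}
R^{D\theta-\gamma}\|F_{f_r}\|_{L^q(\Lambda_R)}\lesssim r^\gamma\|f_r\|_p\cdot
\begin{cases}(Rr)^{D/p'-\gamma}&\text{if }Rr\le1,\\ (Rr)^{D_1\theta_+-\gamma}&\text{if }Rr\ge1.\end{cases}
\end{equation}
The first line follows from the bound $F_{f_r}\lesssim r^{D/p'}\|f_r\|_p$, given by \eqref{local} and \eqref{regime}. For the second line, if $\theta\le0$, H\"older's inequality and \eqref{HY} give $\|F_{f_r}\|_{L^q(\Lambda_R)}\lesssim R^{-D\theta}\|f_r\|_p$. If $\theta>0$, use \eqref{local} and \eqref{toLq} on $\Lambda_R$ with $v=r^{-D_1}R^{D-D_1}$.

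The last factor in \eqref{matrix} decays geometrically as $Rr$ tends to $0$ or $\infty$. We sum over $r$, take the $\ell^q$ norm in $R$, and apply Young's inequality on $\Z$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm_main} and of Theorem~\ref{thm_neg}\,(1),\,(2)}]
Necessity is Proposition~\ref{prop_nec}. If $\sigma<0$, then (A) and (B) give $\theta>0$, that is, $p>1$ and $q>p'$.

For sufficiency, assume (A)--(D). When $\theta>0$, assume also \eqref{condE} if $p=2$, and $\sigma>-d\theta$ if $p<2$. For $\sigma\ge0$ these extra assumptions are automatic, by (D) and $\nu_1<\nu$.

If $p=1$, then (B) and (C) say that $u\in L^q(\mu)$, and \eqref{basic} gives the result. So let $1<p\le2$. Split $f=f^0+f^\infty$, where $f^0=f\one_{\cB_1}$. By (A),
\begin{equation}\label{split}
\|f^0\|_1+\|f^\infty\|_p\lesssim\||x|^\kappa f\|_p .
\end{equation}

\textbf{Step 1: the region $|\lambda|<1$.} By (C), $u$ belongs to $L^q$ on this region. With \eqref{split}, this settles $f^0$ by \eqref{basic}, and $f^\infty$ by Lemma~\ref{lem_global} when $p<2$. It remains to treat $f^\infty$ for $p=2$.

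Suppose first that $q\ge2$, and put $\gamma=\max\{\sigma_0+\nu\theta,\nu_1\theta\}$. By (A), (D) and \eqref{condE}, $\gamma\le\kappa$. Also $u\lesssim|\lambda|^{\nu\theta-\gamma}$ for $|\lambda|<1$. So the estimate follows from Lemma~\ref{lem_bal} at large scales whenever that lemma applies. For $q<\infty$ it does, because (C) gives $\gamma<\nu/2$. For $q=\infty$ and $\sigma_0<0$ we again have $\gamma<\nu/2$. If here $\gamma=\nu_1/2$, we increase $\gamma$ slightly, which is allowed since $\kappa>\nu_1/2$. For $q=\infty$ and $\sigma_0=0$ we have $\kappa>\nu/2$, and we sum the bounds $F_{f_r}\lesssim r^{\nu/2-\kappa}\||x|^\kappa f\|_2$ over $r\ge2$.

Now suppose that $q<2$. By (C) and (D), $\sigma_0+\nu\theta<\min\{\kappa,\nu/2\}$. Choose $\gamma\in[0,\kappa]$ with $\sigma_0+\nu\theta<\gamma<\nu/2$. Then $|\lambda|^{\gamma-\sigma_0}\in L^{1/|\theta|}(\{|\lambda|<1\})$. H\"older's inequality and Lemma~\ref{lem_bal} with $p=q=2$ give
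\[
\|uF_{f^\infty}\|_{L^q(\{|\lambda|<1\})}\lesssim\||\lambda|^{-\gamma}F_{f^\infty}\|_{L^2(\{|\lambda|<1\})}\lesssim\||x|^\kappa f\|_2 .
\]

\textbf{Step 2: the region $|\lambda|\ge1$, for $q\ge p$.} For $f^0$, put $\gamma=\max\{\kappa,(n-d)\theta_+\}$. Then $\gamma<n/p'$, and our assumptions give $\gamma\le\sigma+n\theta$. Hence $u\lesssim|\lambda|^{n\theta-\gamma}$ for $|\lambda|\ge1$, while $|x|^\gamma\le|x|^\kappa$ on $\cB_1$. Lemma~\ref{lem_bal} at small scales gives the estimate, unless $q=\infty$ and $\gamma=(n-d)\theta$. In that case, if $\sigma>-d\theta$, we increase $\gamma$ slightly. If $\sigma=-d\theta$, then $p=2$, and $\kappa<(n-d)/2$ by \eqref{condE}. We then sum over $r\le1$ the bounds
\[
|\lambda|^{d/2}F_{f_r}(\lambda)\lesssim r^{(n-d)/2-\kappa}\||x|^\kappa f\|_2 ,
\]
which follow from \eqref{local} and \eqref{Vlow}.

For $f^\infty$ there are three cases.
\begin{itemize}
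\item If $\theta\le0$, then $u\lesssim|\lambda|^{n\theta}$. The argument of Case I in Lemma~\ref{lem_bal} does not use the support of $f$, so it applies to $f^\infty$.
\item If $\theta>0$ and $p<2$, then $u\lesssim|\lambda|^{d\theta}$. We apply Lemma~\ref{lem_global} and \eqref{toLq} with $v=|\lambda|^d$.
\item If $\theta>0$ and $p=2$, then $u\lesssim|\lambda|^{d\theta}$, and $V(\lambda,1/r)\gtrsim r^{-\nu_1}|\lambda|^d$ for $r\ge2$. For $q<\infty$ we apply Lemma~\ref{lem_crit} and use $\kappa\ge\nu_1\theta$. For $q=\infty$ we sum \eqref{local} over $r\ge2$ and use $\kappa>\nu_1/2$.
\end{itemize}

\textbf{Step 3: the region $|\lambda|\ge1$, for $q<p$.} Put $\sigma_1=\kappa+n(2/p-1)$. By Step 2 for the pair $(p,p)$,
\[
\||\lambda|^{-\sigma_1}F_f\|_{L^p(\{|\lambda|\ge1\})}\lesssim\||x|^\kappa f\|_p .
\]
Since (B) is strict, $\sigma-\sigma_1>n(1/q-1/p)$. H\"older's inequality completes the proof.
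\end{proof}

\section{Growing weights in rank one}\label{sec_rank1}
In this section $\X$ has rank one, so $d=n-1$. We use two known results. The first follows from the expansions of spherical functions in \cite{ST78} (see also \cite[Appendix]{Ion00}):
\begin{equation}\label{decay}
|\varphi_\lambda(x)|\lesssim\big(|\lambda|\min\{1,|x|\}\big)^{-\frac{n-1}2}e^{-|\rho||x|}\qquad(|\lambda|\ge1).
\end{equation}
The second is Sogge's theorem \cite{Sog88}. On a closed Riemannian manifold $Y$ of dimension $n$, with $p_c=2(n+1)/(n+3)$,
\begin{equation}\label{sogge}
\|\one_{[s,s+1)}(\sqrt{-\cL_Y})g\|_{L^2(Y)}\le C_Y(1+s)^{1/p_c'}\|g\|_{L^{p_c}(Y)}\qquad(s\ge0).
\end{equation}
Put
\[
a=a(p)=\frac1{p'}-\frac{n-1}2\Big(\frac1p-\frac12\Big).
\]
Then $a(p_c)=0$ and $a(2)=\frac12$, and $\sigma_*=a-n/p'$ when $q=\infty$.

We need a weighted Stein--Tomas estimate. For unweighted estimates of this kind see \cite{CH18,BD23}, and for weighted ones on $\R^N$ see \cite{BS92}.

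\begin{proposition}\label{prop_ST}
Let $1<p<2$ and $0\le\kappa<n/p'$, and put $\gamma=\max\{\kappa,a\}$. Then
\[
F_f(\lambda)\lesssim|\lambda|^{\gamma-n/p'}\||x|^\kappa f\|_p\qquad(|\lambda|\ge1)
\]
for all bounded $f$ with compact support.
\end{proposition}

\begin{proof}
Write $R=|\lambda|$.

\textbf{Step 1: functions supported in a ball.} We claim that for $1\le p\le2$, $1/R\le r\le2$ and $f$ supported in $\cB_r$,
\begin{equation}\label{STlocal}
F_f(\lambda)\lesssim R^{-n/p'}(Rr)^{a_+}\|f\|_p .
\end{equation}
For $p=1$ and $p=2$ this is \eqref{local}. By interpolation, it remains to take $p=p_c$.

By \cite{Bor63}, $\X$ covers a closed manifold $Y$. Let $\epsilon<1$ be less than a quarter of its injectivity radius. After splitting $f$ into boundedly many pieces, we may assume that it is supported in a ball of radius $\epsilon$. Choose an even Schwartz function $\eta\ge0$ on $\R$ with $\eta(0)=1$ and Fourier transform supported in $(-\epsilon,\epsilon)$. With $\tau=(R^2+|\rho|^2)^{1/2}$, put
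\[
g=\big(\eta(\sqrt{-\cL}-\tau)+\eta(\sqrt{-\cL}+\tau)\big)f .
\]
By finite propagation speed, $g$ is supported in a ball of radius $2\epsilon$ and may be computed on $Y$. So \eqref{sogge} and the decay of $\eta$ give $\|g\|_2\lesssim R^{1/p_c'}\|f\|_{p_c}$. By \eqref{local},
\[
F_f(\lambda)\le F_g(\lambda)\lesssim R^{-(n-1)/2}\|g\|_2\lesssim R^{-n/p_c'}\|f\|_{p_c}.
\]

\textbf{Step 2: the part $f^0=f\one_{\cB_1}$.} Since $\gamma\ge\kappa$, it suffices to prove the estimate with weight $|x|^\gamma$. If $\gamma=0$, this is \eqref{STlocal}. Let $\gamma>0$. The function $\sum_{r<1/R}f_r$ has $L^1$ norm $\lesssim R^{\gamma-n/p'}\||x|^\gamma f^0\|_p$, because $\gamma<n/p'$. So only the pieces with $1/R\le r\le1$ remain. If $\gamma>a_+$, we sum \eqref{STlocal} over them as a geometric series.

Suppose then that $\gamma=a>0$. For dyadic $1/R\le s\le r\le1$, we claim that
\begin{equation}\label{ortho}
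|\jp{f_s*\varphi_\lambda,f_r}|\lesssim R^{2a-2n/p'}\Big(\frac sr\Big)^{\frac{n-1}2(\frac1p-\frac12)}s^a\|f_s\|_p\;r^a\|f_r\|_p .
\end{equation}
For $s>r/4$ this follows from \eqref{TT} and \eqref{STlocal}. For $s\le r/4$, the two supports are at distance at least $r/4$. By \eqref{decay}, the form is then $\lesssim(Rr)^{-(n-1)/2}\|f_s\|_1\|f_r\|_1$. By \eqref{TT} and \eqref{local}, it is also $\lesssim R^{1-n}(sr)^{1/2}\|f_s\|_2\|f_r\|_2$. Interpolating these two bounds gives \eqref{ortho}. Summing \eqref{ortho} by Schur's test, and using \eqref{TT} and $\ell^p\subset\ell^2$, we obtain the required bound.

\textbf{Step 3: the part $f^\infty$.} Since $\kappa\ge0$ and $a_+\le\gamma$, it suffices to show that $F_f(\lambda)\lesssim R^{a_+-n/p'}\|f\|_p$ with no condition on the support. Define a $K$-biinvariant function $\psi$ by
\[
\psi(y^{-1}x)=|\cB(y,2)\cap\cB(x,1)|/|\cB_1| .
\]
Then $0\le\psi\le1$, and $\psi=1$ on $\cB_1$. Put $g=S_\lambda f$, as in Lemma~\ref{lem_global}. By Fubini's theorem, \eqref{TT}, translation invariance and \eqref{STlocal},
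\begin{align*}
|\jp{g*(\psi\varphi_\lambda),f}|&\le\frac1{|\cB_1|}\int_\X\big|\jp{(g\one_{\cB(z,2)})*\varphi_\lambda,f\one_{\cB(z,1)}}\big|\,dz\\
&\lesssim R^{2a_+-2n/p'}\int_\X\|g\|_{L^p(\cB(z,2))}\|f\|_{L^p(\cB(z,1))}\,dz\lesssim R^{2a_+-2n/p'}\|f\|_p^2 .
\end{align*}
The last step uses that both factors in the integral have norm $\lesssim\|f\|_p$ in $L^p(dz)$ and in $L^\infty(dz)$, and hence in $L^2(dz)$.

For the remaining kernel, apply \eqref{piece} to $h=(1-\psi)\varphi_\lambda\one_{\{j\le|x|<j+1\}}$ with $j\ge1$. By \eqref{decay}, $\|h\|_\infty\lesssim R^{-(n-1)/2}e^{-|\rho|j}$. Summing over $j$ gives
\[
|\jp{g*((1-\psi)\varphi_\lambda),f}|\lesssim R^{2a-2n/p'}\|f\|_p^2 .
\]
In view of \eqref{Slambda}, the proof is complete.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm_neg}\,(3)}]
By part (2), we need only prove \eqref{pitt} for $\sigma_*\le\sigma\le-(n-1)\theta$. Then (B) gives $\kappa\le\sigma+n\theta\le\theta$. The estimate on $|\lambda|<1$ was proved in Section~\ref{sec_pitt} using only (A) and (C).

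Put $\vartheta=1-2/q\in(0,1]$, and define $p_1$ by $\frac1p-\frac12=\vartheta(\frac1{p_1}-\frac12)$. Then $\theta=\vartheta/p_1'$, so $1<p_1<2$, and $\sigma_*=\vartheta(a(p_1)-n/p_1')$. Our hypotheses become
\[
0\le\frac\kappa\vartheta\le\frac1{p_1'},\qquad\frac\sigma\vartheta\ge\max\Big\{\frac\kappa\vartheta,a(p_1)\Big\}-\frac n{p_1'} .
\]
By Proposition~\ref{prop_ST}, $|\lambda|^{-\sigma/\vartheta}F_f(\lambda)\lesssim\||x|^{\kappa/\vartheta}f\|_{p_1}$ for $|\lambda|\ge1$. For $q=\infty$ this is the claim. For $q<\infty$, we interpolate it with $\|F_f\|_2\lesssim\|f\|_2$, with change of weights and parameter $\vartheta$.
\end{proof}

\section{Shifted Pitt's inequality with exponential weights}\label{sec_exp}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm_exp}}]
Put $\delta_0=\frac12-\frac1p$ and $\theta_2=\frac12-\frac1q$, so that $\theta=\delta_0+\theta_2$. Write $w(x)=|x|^\kappa e^{2\delta\rho(x^+)}$, and note that $u\asymp\jp\lambda^{-\sigma}$.

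\textbf{Necessity.} The inequality extends to bounded $f$ with compact support away from the origin. On $\cB_1$ we have $w\asymp|x|^\kappa$. So the tests supported in $\cB_1$ from Steps 1 and 2 of Proposition~\ref{prop_nec} give $\kappa<n/p'$ and $\sigma\ge\kappa-n\theta$.

Next let $r\to\infty$. By \eqref{density} and \eqref{phi0}, $\|wg_r\|_p$ decays exponentially if $\delta<\delta_0$, and $\|wg_r\|_p\lesssim r^{\kappa+\nu/2-l\delta_0}$ if $\delta=\delta_0$. Comparing with \eqref{grlow}, we get $\delta\ge\delta_0$, and $\kappa\ge l\delta_0+\nu\theta_2$ when $\delta=\delta_0$.

Finally, let $\lambda=R\omega$ with $R$ large, let $h=h_{\lambda,1}$, and let $e_\lambda(x)=e^{-(i\lambda+\rho)H(x^{-1})}$. Fix $x_0$ with $|x_0|=3$, and put $f=e_\lambda\one_{\cB(x_0,2)}$. Then $\|wf\|_p\asymp1$, and $f*h=e_\lambda*h=\widehat h(\lambda)e_\lambda$ on $\cB(x_0,1)$. By H\"older's inequality, the decay of $\widehat h$ and Lemma~\ref{lem_V},
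\[
1\lesssim\|f*h\|_2\asymp\|\widehat h\,F_f\|_2\le\|\widehat h/u\|_{1/\theta_2}\|uF_f\|_q\lesssim R^{\sigma+d\theta_2}.
\]
Hence $\sigma\ge-d\theta_2$.

\textbf{Sufficiency.} Since $\kappa<n/p'$, we have $\|f^0\|_1\lesssim\|wf\|_p$. This settles $f^0$ on $|\lambda|<1$. Put $\gamma=\max\{\kappa-n\delta_0,(n-d)\theta_2\}$. Then $0<\gamma<n/2$ and $\gamma\le\sigma+n\theta_2$. By H\"older's inequality, $r^\gamma\|f_r\|_2\lesssim\|wf_r\|_p$ for $r\le1$. The $\ell^q$ form of Lemma~\ref{lem_bal} for the pair $(2,q)$, together with $\ell^p\subset\ell^q$, settles $f^0$ on $|\lambda|\ge1$.

For $f^\infty$, apply Lemma~\ref{lem_crit} for the pair $(2,q)$, with $\Omega=\fa$, $s=\nu$ and $v=\jp\lambda^d$. Since $\sigma\ge-d\theta_2$, it gives
\[
\|uF_{f^\infty}\|_q\lesssim\big\|(r^{\nu\theta_2}\|f_r\|_2)_{r\ge2}\big\|_{\ell^q}.
\]
By H\"older's inequality and \eqref{density}, there is $c>0$ such that
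\[
\|f_r\|_2\lesssim r^{l\delta_0-\kappa}e^{-c(\delta-\delta_0)r}\|wf_r\|_p\qquad(r\ge2).
\]
Under either hypothesis on $\delta$, we get $r^{\nu\theta_2}\|f_r\|_2\lesssim\|wf_r\|_p$. Again $\ell^p\subset\ell^q$ completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec_concl}
\begin{enumerate}
\item The only power weights for which we have not decided \eqref{pitt} are those with $l\ge2$, $1<p<2$, $q>p'$ and
\[
\kappa\ge0,\qquad\max\{\kappa-n\theta,\sigma_*\}\le\sigma\le-d\theta<0 .
\]
For $\kappa=0$ and $q=\infty$, deciding them means finding the sharp Stein--Tomas estimate for $\widetilde f(\lambda,\cdot)$ uniformly up to the walls. For spectral parameters in a regular cone, the corresponding sharp local estimates are due to Marshall \cite{Mar16} and Harris, Hou and Huang \cite{HHH26}.
\item Theorem~\ref{thm_neg}\,(3) does not carry over unchanged to higher rank. Let $\X=\X_1\times\X_2$. Testing \eqref{pitt} with $\chi(|x_1|/r)\chi(|x_2|)$ as $r\to0$, and using \eqref{philow} in each factor, gives the further necessary condition $\sigma\ge-\theta\dim\X_1$. For $\kappa=0$, $1<p<2$ and $q$ close to $p'$, this is stronger than both (B) and $\sigma\ge\sigma_*$.
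\end{enumerate}

\end{document}
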